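\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}\footnote{#1}\addtocounter{footnote}{-1}\endgroup}

\begin{document}

\title[Reverse Riesz inequality on arbitrary open sets]{On the reverse Riesz inequality and the $L^p$ square root problem on arbitrary open sets}
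\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1<p<2$, we determine the $L^p$ domain of the square root of a real elliptic operator with Dirichlet condition on an arbitrary open subset of $\R^n$, with an arbitrary nonnegative potential. It consists of the functions $f\in W^{1,p}_0$ with $f/\rho\in L^p$, where $\rho$ is a length scale defined through $2$-capacity. It follows that the reverse Riesz inequality is equivalent to a Hardy inequality, does not depend on the coefficients, and fails on some bounded domain for every $1<p<2$. These results come from a norm equivalence for fractional powers of order $s<2/p$, which holds on every open subset of every complete manifold with constants depending only on $s$ and $p$. The threshold $2/p$ is sharp. Part of the proof resembles He's harmonic annihilation method.
\end{abstract}

\maketitle

\tableofcontents

\blfootnote{\textit{2020 Mathematics Subject Classification.} 42B20, 35J25, 46E35, 47A60, 58J35.}
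\blfootnote{\textit{Keywords and Phrases.} Reverse Riesz inequality, square root problem, Hardy's inequality, capacity, Schr\"odinger operators, fractional powers.}

\section{Introduction}\label{sec1}

Let $M$ be a complete Riemannian manifold, with gradient $\nabla$ and nonnegative Laplace--Beltrami operator $\Delta$. Given an open set $\Omega\subset M$ and a potential $0\le V\in L^1_{\mathrm{loc}}(\Omega)$, write $H=\Delta+V$ for the Schr\"odinger operator on $\Omega$ with Dirichlet boundary condition. Functions on $\Omega$ are always extended by zero. The identity $\|H^{1/2}f\|_2^2=\|\nabla f\|_2^2+\|V^{1/2}f\|_2^2$ suggests two inequalities on $L^p$. One is the Riesz inequality
\begin{equation}\tag{$\mathrm{R}_p$}\label{Rp}
\|\nabla f\|_p+\|V^{1/2}f\|_p\le C\|H^{1/2}f\|_p,
\end{equation}
and the other is the reverse Riesz inequality
\begin{equation}\tag{$\mathrm{RR}_p$}\label{RRp}
\|H^{1/2}f\|_p\le C\big(\|\nabla f\|_p+\|V^{1/2}f\|_p\big),\quad \forall f\in C_c^\infty(\Omega).
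\end{equation}
The $L^p$ square root problem is to identify the domain $\dom_p(H^{1/2})$ of $H^{1/2}$ in $L^p(\Omega)$. In particular, for $V=0$, one asks on which open sets this domain is $W_0^{1,p}(\Omega)$.

For $1<p<2$ the two inequalities stand very differently. In the Euclidean setting, \eqref{Rp} requires neither regularity of the boundary nor conditions on the potential \cite{DM,Si,DOY}. For $H=\Delta$ it is now known on every complete manifold \cite{CJLL}. By duality, such results give the reverse inequality for $p>2$.

The reverse inequality for $1<p<2$, on the other hand, has been established under structural assumptions. Lipschitz domains were treated by Jerison--Kenig \cite{JK} and Auscher--Tchamitchian \cite{AT}, and exterior domains by Killip--Visan--Zhang \cite{KVZ} and Jiang--Lin \cite{JL}. The search for minimal geometric assumptions (see the introduction of \cite{BEH}) led to the theorems of Auscher--Badr--Haller-Dintelmann--Rehberg \cite{ABHR}, Egert \cite{Eg} and Bechtel \cite{Be}. These allow mixed boundary conditions, and the last two allow complex systems. All three assume that the Dirichlet boundary is Ahlfors--David regular, and use Hardy's inequality for the distance to it. See \cite{CYZ} for fractional powers in a related setting. For Schr\"odinger operators, Auscher--Ben Ali \cite{AB} proved \eqref{RRp} on $\R^n$ when $V$ is an $A_\infty$ weight; see also \cite{BB}. We know of no earlier description of $\dom_p(H^{1/2})$ for general $\Omega$ or $V$, and of no necessary and sufficient condition for \eqref{RRp}. This article gives both.

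Our starting point is a theorem of He \cite{He2}. On a class of complete manifolds with quadratically decaying curvature, he showed that the reverse Riesz inequality for $\Delta$ is equivalent to Hardy's inequality for the distance to a base point. For a general open set one first has to find the right weight. Put
\[
\varphi_t=1-(1+tH)^{-1}1,\qquad \kappa_s=\frac{\sin(\pi s/2)}{\pi}\int_0^\infty\varphi_t\,\frac{dt}{t^{1+s/2}},\quad 0<s<2.
\]
Formally, $\kappa_s=H^{s/2}1$. The function $\varphi_t$ is the probability that the diffusion generated by $-H$ dies before an independent exponential time of mean $t$.

For any operator $B$ below, we set $\|B^{\alpha}f\|_p=\infty$ when $f\notin\dom_p(B^\alpha)$. Thus a norm equivalence includes an identification of domains. Our first result has no geometric hypothesis.

\begin{theorem}\label{thm_general}
Let $M$ be a complete Riemannian manifold, $\Omega\subset M$ open, and $0\le V\in L^1_{\mathrm{loc}}(\Omega)$. Let $1<p<\infty$ and $0<s<2/p$. Then
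\begin{equation}\label{eq_main}
\|H^{s/2}f\|_p\simeq\|\Delta^{s/2}f\|_{L^p(M)}+\|\kappa_s f\|_p,\quad\forall f\in L^p(\Omega),
\end{equation}
with constants depending only on $s$ and $p$.
\end{theorem}

The idea of comparing two scales of Sobolev norms up to a Hardy term appears in \cite{KVZ} for convex obstacles and in \cite{FMS} for Hardy potentials. Both papers use explicit heat kernel bounds, which are not available here. For Schr\"odinger operators, the bound of $\|\Delta^{s/2}f\|_p$ by $\|H^{s/2}f\|_p$ is of a known type; compare the interpolation argument in \cite{AB}. The point of Theorem~\ref{thm_general} is that the missing term is exactly $\|\kappa_sf\|_p$.

\medskip

On $\R^n$ the weight can be replaced by a geometric one, and rough coefficients can be allowed. Call $A$ a \emph{real elliptic matrix} if it is a real measurable matrix function on $\R^n$, not necessarily symmetric, with $|A|\le\Lambda$ and $A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$. A matrix given only on $\Omega$ is extended by the identity. Let $L=-\operatorname{div}A\nabla$ on $\R^n$, and let $H=L+V$ on $\Omega$ with Dirichlet condition. Define
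\begin{equation}\label{eq_omega}
\omega(x,r)=\inf_{u\in C_c^\infty(\Omega)}\frac{1}{|B(x,r)|}\int_{B(x,r)}\big(|1-u|^2+r^2|\nabla u|^2+r^2V|u|^2\big)\in[0,1],
\end{equation}
and, for $0<\delta<1$,
\[
\rho(x)=\rho_\delta(x)=\inf\{r>0;\ \omega(x,r)>\delta\}\in[0,\infty].
\]
Neither quantity involves $A$ or $p$. If $V=0$ and $n\ge3$, then $\omega(x,r)\simeq r^{2-n}\operatorname{cap}(\overline{B}(x,r)\setminus\Omega)$ for the Newtonian capacity \cite[Section~14.1]{Ma}. So $\rho$ is, up to the value of $\delta$, the capacitary distance of Maz'ya \cite{Ma2}. If $\Omega=\R^n$, it plays the role of Shen's critical radius \cite{Sh}.

\begin{theorem}\label{thm_domain}
Let $\Omega\subset\R^n$ be open, $0\le V\in L^1_{\mathrm{loc}}(\Omega)$, and let $A$ be a real elliptic matrix. Let $1<p<\infty$ and $0<s<2/p$. There is $\delta_0=\delta_0(n,\Lambda,s,p)>0$ such that for $0<\delta\le\delta_0$,
\begin{equation}\label{eq_rho}
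\|H^{s/2}f\|_p\simeq\|L^{s/2}f\|_{L^p(\R^n)}+\|\rho^{-s}f\|_p,\quad\forall f\in L^p(\Omega).
\end{equation}
In particular, for $1<p<2$,
\begin{equation}\label{eq_root}
\dom_p(H^{1/2})=\{f\in W_0^{1,p}(\Omega);\ f/\rho\in L^p\},\qquad \|H^{1/2}f\|_p\simeq\|\nabla f\|_p+\|f/\rho\|_p .
\end{equation}
The constants depend only on $n,\Lambda,s,p$ and $\delta$.
\end{theorem}

The proof does not use the $L^2$ square root property on $\Omega$, even when $A$ is not symmetric. The Hardy inequality that governs \eqref{RRp} is therefore
\begin{equation}\tag{$\mathrm{H}_p$}\label{Hp}
\|f/\rho\|_p\le C\big(\|\nabla f\|_p+\|V^{1/2}f\|_p\big),\quad\forall f\in C_c^\infty(\Omega).
\end{equation}
For compact $K\subset\Omega$, let $\operatorname{cap}_p(K,\Omega)$ be the infimum of $\|\nabla u\|_p^p$ over $u\in C_c^\infty(\Omega)$ with $u\ge1$ on $K$.

\begin{theorem}\label{thm_equiv}
Let $\Omega\subset\R^n$ be open, $0\le V\in L^1_{\mathrm{loc}}(\Omega)$, $1<p<2$ and $0<\delta\le\delta_0(n,1,1,p)$. The following are equivalent:
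\begin{enumerate}[label=(\roman*)]
\item \eqref{RRp} holds for one real elliptic matrix $A$,
\item \eqref{RRp} holds for every real elliptic matrix $A$,
\item \eqref{Hp} holds.
\end{enumerate}
If $V=0$, they are also equivalent to
\begin{enumerate}[label=(\roman*),start=4]
\item $\int_K\rho^{-p}\,dx\le C\operatorname{cap}_p(K,\Omega)$ for every compact $K\subset\Omega$.
\end{enumerate}
Moreover, for $V=0$, one has $\dom_p(H^{1/2})=W_0^{1,p}(\Omega)$ if and only if \eqref{Hp} holds with $\|f\|_p$ added to its right side.
\end{theorem}

Capacitary Hardy inequalities on arbitrary open sets have recently been proved in response to a problem of Maz'ya; see \cite{CFX,Ha} and the references there. In those works the capacity matches the norm. In \eqref{Hp} an $L^p$ norm is tested against $2$-capacity, and this is a real restriction on $\Omega$. We also mention \cite[Theorem~A]{He3}, which compares $\|\Delta^{1/2}f\|_p$ and $\|\nabla f\|_p$ on complete manifolds after adding to both a Hardy term built from a pointwise Ricci bound. Below that curvature scale the geometry is regular. Below our scale $\rho$, the boundary and the potential are still present and may be singular at every smaller scale.

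\medskip

We now describe the method. In \cite{He1,He2}, the obstruction to the Riesz inequality is a slowly decaying term of the kernel which is harmonic in the first variable. He integrates by parts in the bilinear form $\langle\Delta^{1/2}f,g\rangle$, so that the Laplacian falls on the heat kernel. There it kills this term and leaves a time derivative. What remains is the product of a Hardy term and a bounded operator applied to $g$. This is called harmonic annihilation.

Our argument has a similar shape, with no base point and no gradient bounds. The bilinear form of $H^{s/2}-\Delta^{s/2}$ is at most $C\|Wf\|_p\|g\|_{p'}$, where $W$ is a sum over scales of powers of $\varphi_t$. The weight $W$ is too large, and the excess comes from places where $\varphi_t$ is small, such as pieces of boundary of low capacity. To control it, we test the resolvent at a large scale $T$ against $\varphi_t=tH(1+tH)^{-1}1$, and move $H$ onto the resolvent kernel. That kernel is almost harmonic, so $H$ costs $1/T$ instead of $1/t$:
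\begin{equation}\label{eq_intro}
(1+TH)^{-1}\varphi_t=\frac{t}{T-t}(\varphi_T-\varphi_t).
\end{equation}
In $L^p$ the gain is $(t/T)^{1/p}$. It beats the growth $(T/t)^{s/2}$ of the Riesz potential exactly when $sp<2$, and then the excess can be absorbed.

Our last result shows that the behaviour does change at $sp=2$.

\begin{theorem}\label{thm_sharp}
Let $H$ be the Dirichlet Laplacian on $\Omega$, and let $1<p<\infty$, $0<s<2$.
\begin{enumerate}[label=(\roman*)]
\item If $sp>2$, then $\|H^{s/2}f\|_p\le C_{s,p}\|\Delta^{s/2}f\|_p$ for every open subset $\Omega$ of a complete manifold and every $f\in C_c^\infty(\Omega)$.
\item If $sp>2$, then \eqref{eq_main} fails for the exterior of the unit disc in $\R^2$.
\item For each $n\ge2$ there is a bounded domain $\Omega\subset\R^n$ on which
\[
\|H^{s/2}f\|_p\le C\big(\|\Delta^{s/2}f\|_p+\|f\|_p\big),\quad\forall f\in C_c^\infty(\Omega),
\]
fails whenever $sp<2$. On this domain, \eqref{RRp} fails and $\dom_p(H^{1/2})\ne W_0^{1,p}(\Omega)$ for every $1<p<2$.
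\end{enumerate}
\end{theorem}

We do not treat the line $sp=2$. Complex coefficients are also outside our scope, since the proofs use positivity.

\section{Preliminaries}\label{sec2}

We write $a\lesssim b$ for $a\le Cb$, and $a\simeq b$ when $a\lesssim b\lesssim a$. The indicator of a set $E$ is $\chi_E$. We use the conventions $\inf\emptyset=\infty$ and $0\cdot\infty=0$. All operators are real, so it suffices to consider real functions. Sections~\ref{sec2}--\ref{sec4} take place in the following setting.

\begin{definition}
Let $(X,\mu)$ be a $\sigma$-finite measure space and $\Omega\subset X$ a measurable set. Let $-L$ and $-H$ generate strongly continuous semigroups on $L^2(X)$ and $L^2(\Omega)$. We call $(L,H)$ a \emph{dominated pair} if $e^{-tL}$ is positive and contractive for the $L^1$ and $L^\infty$ norms, and
\[
0\le e^{-tH}f\le e^{-tL}f,\quad\forall t>0,\quad 0\le f\in L^2(\Omega).
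\]
\end{definition}

The pairs $(\Delta,H)$ and $(L,H)$ of the introduction are dominated, by the standard form criteria \cite[Chapters~2 and~4]{Ou}. The semigroups of a dominated pair and their adjoints act as consistent positive contractions on all $L^q$, $1\le q\le\infty$. For $t>0$, we define on $L^q(X)$
\[
P_t=(1+tL)^{-1},\qquad R_t=(1+tH)^{-1}\chi_\Omega,\qquad D_t=P_t-R_t .
\]
Then $0\le R_t\le P_t$ and $0\le D_t\le P_t$. The operators $R_t$ commute, and the resolvent identity reads
\begin{equation}\label{eq_res}
R_T(I-R_t)=\frac{t}{T-t}(R_t-R_T),\quad 0<t<T.
\end{equation}

We shall use three classical facts. First, each of the positive contractions $U$ above satisfies H\"older's inequality
\begin{equation}\label{eq_holder}
(Uh)^q\le(U1)^{q-1}U(h^q)\le U(h^q),\quad h\ge0,\quad q\ge1.
\end{equation}
Second, $P_t$ is an average of the ergodic means of the semigroup. By the Hopf--Dunford--Schwartz theorem \cite[Section~VIII.7]{DS}, the maximal operators
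\[
\MM h=\sup_{t>0}P_t|h|,\qquad \MM'h=\sup_{t>0}P_t^*|h|
\]
are bounded on $L^q$ for $q>1$, with a bound depending only on $q$.

Third, let $-B$ generate a strongly continuous contraction semigroup on $L^p$, let $0<\alpha<1$, and put $c_\alpha=\sin(\pi\alpha)/\pi$. Then
\begin{equation}\label{eq_bal}
B^\alpha f=c_\alpha\lim_{\epsilon\to0}\int_\epsilon^\infty\big(f-(1+tB)^{-1}f\big)\frac{dt}{t^{1+\alpha}},
\end{equation}
and $f\in\dom_p(B^\alpha)$ if and only if the limit exists in $L^p$. Moreover, $\dom_p(B)$ is a core for $B^\alpha$, and on it one has the moment inequality $\|B^\alpha f\|_p\lesssim\|f\|_p^{1-\alpha}\|Bf\|_p^\alpha$. See \cite[Chapters~3, 5 and~6]{MS}.

\medskip

From now until the end of Section~\ref{sec6}, we fix $1<p<\infty$ and $\alpha=s/2<1/p$. We also fix three exponents $\beta,\sigma,\theta$ such that the numbers
\[
\alpha<\beta<\sigma<\theta<1/p
\]
are equally spaced. Let $\DD=\{2^k;\ k\in\Z\}$. Sums over $t$ or $u$ run over $\DD$. For $f\in L^p(X)$ and $\epsilon\in\DD$, set
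\[
N_\epsilon f=\sup_{t\in\DD,\ t\ge\epsilon}t^{-\alpha}|f-R_tf|.
\]
Since $N_\epsilon f\le\epsilon^{-\alpha}(|f|+\MM f)$, this function always belongs to $L^p$. Unless stated otherwise, constants in Sections~\ref{sec2}--\ref{sec4} depend only on $\alpha$ and $p$.

\begin{lemma}\label{lemma_max}
For $f\in L^p(\Omega)$ one has
\[
\sup_{\epsilon\in\DD}\|N_\epsilon f\|_p\lesssim\|H^\alpha f\|_p,\qquad \Big\|\sup_{t\in\DD}t^{-\alpha}|f-P_tf|\Big\|_p\lesssim\|L^\alpha f\|_p .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemma_max}]
Let $g=H^\alpha f\in L^p$. By \eqref{eq_bal} with exponent $1-\alpha$,
\[
f-R_tf=tH^{1-\alpha}R_tg=c_\alpha t\int_0^\infty(I-R_u)R_tg\;u^{\alpha-2}\,du .
\]
For $u\le t/2$, identity \eqref{eq_res} gives $|(I-R_u)R_tg|\le4ut^{-1}\MM g$. For $u>t/2$ we use the bound $\MM g+\MM\MM g$. Integration yields $|f-R_tf|\lesssim t^\alpha(\MM g+\MM\MM g)$, and the first estimate follows. The second is proved in the same way.
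\end{proof}

\section{A Resolvent Identity and Hardy's Inequality}\label{sec3}

In this section we prove that $\|H^\alpha f\|_p$ controls a family of weighted norms of $f$, and we keep track of the constants. As $H$ need not be self-adjoint, we put
\[
\varphi_t=1-R_t^*1\in[0,1].
\]
Applying the adjoint of \eqref{eq_res} to the constant $1$, we obtain the identity announced in \eqref{eq_intro}:
\begin{equation}\label{eq_annih}
R_T^*\varphi_t=\frac{t}{T-t}(\varphi_T-\varphi_t),\quad 0<t<T .
\end{equation}
In particular, $\varphi_t$ is nondecreasing in $t$.

\begin{proposition}\label{prop_hardy}
Let $\epsilon\in\DD$ and $0<\gamma\le1$. Let $E_t$ $(t\in\DD,\ t\ge\epsilon)$ be disjoint measurable sets such that $\varphi_t\ge\gamma$ on $E_t$. Then
\[
\Big\|f\sum_{t\ge\epsilon}t^{-\alpha}\chi_{E_t}\Big\|_p\lesssim\gamma^{-\beta}\|N_\epsilon f\|_p,\quad\forall f\in L^p(X).
\]
\end{proposition}

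\begin{proof}[Proof of Proposition~\ref{prop_hardy}]
Let $0\le h\in L^p$ and $T>t$. By \eqref{eq_holder} and \eqref{eq_annih},
\begin{equation}\label{eq_gain}
\int_{E_t}(R_Th)^p\,d\mu\le\frac1\gamma\int\varphi_t\,R_T(h^p)\,d\mu=\frac{t}{\gamma(T-t)}\int h^p(\varphi_T-\varphi_t)\,d\mu .
\end{equation}
Put $g=N_\epsilon f$. By \eqref{eq_res} we have $R_T-R_{2T}=R_{2T}(I-R_T)$. Telescoping, we find for dyadic $t\ge\epsilon$ and $J\ge1$ that
\[
|f|\le t^\alpha g+\sum_{m=1}^J(2^mt)^\alpha R_{2^mt}\,g+R_{2^Jt}|f| .
\]
By \eqref{eq_gain}, the last term tends to $0$ in $L^p(E_t)$ as $J\to\infty$. Hence
\begin{equation}\label{eq_Gm}
|f|\sum_{t\ge\epsilon}t^{-\alpha}\chi_{E_t}\le g+\sum_{m\ge1}2^{m\alpha}g_m,\qquad g_m:=\sum_{t\ge\epsilon}\chi_{E_t}R_{2^mt}\,g .
\end{equation}

We estimate $g_m$ in two ways. The sets $E_t$ are disjoint, so $g_m\le\MM g$ and $\|g_m\|_p\lesssim\|g\|_p$. On the other hand, \eqref{eq_gain} gives
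\[
\|g_m\|_p^p\le\frac{1}{\gamma(2^m-1)}\int g^p\sum_t(\varphi_{2^mt}-\varphi_t)\,d\mu\le\frac{m}{\gamma(2^m-1)}\|g\|_p^p,
\]
because the sum splits into $m$ telescoping sums, each at most $1$. Since $\beta<1/p$, the two bounds together imply
\[
\|g_m\|_p\lesssim\big(m2^{-m}/\gamma\big)^\beta\|g\|_p .
\]
Since $\beta>\alpha$, the series $\sum_m m^\beta2^{m(\alpha-\beta)}$ converges, and \eqref{eq_Gm} completes the proof.
\end{proof}

The next lemma shows that the scales on which $\varphi_t$ is small contribute little in total.

\begin{lemma}\label{lemma_layers}
Let $\omega_t:X\to[0,1]$, $t\in\DD$, be measurable functions with $\omega_t\le C_0\varphi_t$ for some $C_0\ge1$. For $0<\delta\le1$ put
\begin{equation}\label{eq_tau}
\tau_\delta(x)=\inf\{t\in\DD;\ \omega_t(x)>\delta\}.
\end{equation}
Then for all $f\in L^p(X)$,
\begin{align}
\|\tau_\delta^{-\alpha}f\|_p&\lesssim\delta^{-\beta}\sup_{\epsilon\in\DD}\|N_\epsilon f\|_p,\label{eq_layer1}\\
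\Big\|f\sum_{t\ge\epsilon}t^{-\alpha}\omega_t^\sigma\Big\|_p&\lesssim\|\tau_\delta^{-\alpha}f\|_p+\delta^{\sigma-\beta}\|N_\epsilon f\|_p,\quad\forall\epsilon\in\DD.\label{eq_layer2}
\end{align}
The constants depend only on $\alpha$, $p$ and $C_0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemma_layers}]
Let $\tau_{\gamma,\epsilon}=\inf\{t\in\DD;\ t\ge\epsilon,\ \omega_t>\gamma\}$. On $E_t=\{\tau_{\gamma,\epsilon}=t\}$ we have $\varphi_t\ge\gamma/C_0$. Proposition~\ref{prop_hardy} gives
\begin{equation}\label{eq_taueps}
\|\tau_{\gamma,\epsilon}^{-\alpha}f\|_p\lesssim\gamma^{-\beta}\|N_\epsilon f\|_p .
\end{equation}
As $\epsilon\to0$, the functions $\tau_{\delta,\epsilon}$ decrease to $\tau_\delta$. This proves \eqref{eq_layer1}.

Next, let $\gamma_i=2^{-i}\delta$. We have $\omega_t^\sigma\le\chi_{\{\omega_t>\delta\}}+\sum_{i\ge1}(2\gamma_i)^\sigma\chi_{\{\omega_t>\gamma_i\}}$. Summing geometric series in $t$, we get
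\[
\sum_{t\ge\epsilon}t^{-\alpha}\omega_t^\sigma\lesssim\tau_\delta^{-\alpha}+\sum_{i\ge1}\gamma_i^\sigma\,\tau_{\gamma_i,\epsilon}^{-\alpha}.
\]
Now \eqref{eq_layer2} follows from \eqref{eq_taueps}, because $\sum_i\gamma_i^{\sigma-\beta}\lesssim\delta^{\sigma-\beta}$.
\end{proof}

Define the weights
\[
W_\epsilon=\sum_{t\ge\epsilon}t^{-\alpha}\varphi_t^\theta,\qquad W=\sum_{t}t^{-\alpha}\varphi_t^\theta .
\]
Take $\omega_t=\varphi_t$ and $\delta=1$ in \eqref{eq_layer2}. Since $\tau_1=\infty$ and $\varphi_t^\theta\le\varphi_t^\sigma$, monotone convergence gives
\begin{equation}\label{eq_WN}
\|Wf\|_p\lesssim\sup_{\epsilon\in\DD}\|N_\epsilon f\|_p,\quad\forall f\in L^p(X).
\end{equation}

\section{From Hardy to Reverse Riesz}\label{sec4}

In this section we prove Theorem~\ref{thm_general}. The first step is to bound the bilinear form of $H^\alpha-L^\alpha$ by a Hardy term.

\begin{lemma}\label{lemma_bilinear}
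Let $f\in L^p(\Omega)$. Then
\begin{equation}\label{eq_bil1}
\Big\|\sum_{t\ge\epsilon}t^{-\alpha}D_t|f|\Big\|_p\lesssim\|W_\epsilon f\|_p,\quad\forall\epsilon\in\DD.
\end{equation}
If $Wf\in L^p$, then $f\in\dom_p(H^\alpha)$ if and only if $f\in\dom_p(L^\alpha)$, and in that case
\begin{equation}\label{eq_bil2}
\|H^\alpha f-L^\alpha f\|_p\lesssim\|Wf\|_p .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemma_bilinear}]
Let $q=1/(1-\theta)$. Since $\theta<1/p$, we have $q<p'$. Hence $\mathcal{T}h=(\MM'(|h|^q))^{1/q}$ is bounded on $L^{p'}$. Observe that $D_t^*1=P_t^*1-R_t^*1\le\varphi_t$. For $0\le h\in L^{p'}$, inequality \eqref{eq_holder} therefore gives $D_t^*h\le\varphi_t^\theta\,\mathcal{T}h$, and so
\begin{equation}\label{eq_pair}
\langle D_t|f|,h\rangle\le\int\varphi_t^\theta|f|\,\mathcal{T}h\,d\mu .
\end{equation}
Summing over $t\ge\epsilon$ with weights $t^{-\alpha}$ proves \eqref{eq_bil1}.

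By monotonicity, $\int_0^\infty\varphi_t^\theta t^{-1-\alpha}dt\lesssim W$. So \eqref{eq_pair} also yields
\[
\Big\|\int_0^\infty D_t|f|\,\frac{dt}{t^{1+\alpha}}\Big\|_p\lesssim\|Wf\|_p .
\]
If the right side is finite, then $\int_\epsilon^\infty D_tf\,t^{-1-\alpha}dt$ converges in $L^p$ as $\epsilon\to0$. This integral is the difference of the truncated integrals \eqref{eq_bal} for $H$ and for $L$. The remaining assertions follow.
\end{proof}

The value $\varphi_t(x)$ depends on the geometry near $x$ at all scales below $\sqrt t$. To describe the weight geometrically, we need to pass to its average
\[
\psi_t=e^{-tL^*}\varphi_t .
\]

\begin{lemma}\label{lemma_average}
One has $\psi_t\le e\,\varphi_t$. Moreover, for $f\in L^p(\Omega)$ and $\epsilon\in\DD$,
\[
\|W_\epsilon f\|_p\lesssim\|L^\alpha f\|_p+\Big\|f\sum_{t\ge\epsilon}t^{-\alpha}\psi_t^\theta\Big\|_p .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemma_average}]
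Let $S_t=e^{-tH}\chi_\Omega$, so that $R_t=\int_0^\infty e^{-v}S_{vt}\,dv$. Splitting this integral at $v=1$ and using domination,
\[
1-\varphi_t\le1-e^{-1}+e^{-1}S_t^*(1-\varphi_t)\le1-e^{-1}\psi_t .
\]
This is the first assertion.

Put $\Phi_t=1-S_t^*1$. This function is nondecreasing in $t$, and $\varphi_t=\int_0^\infty e^{-v}\Phi_{vt}\,dv$. Hence
\[
e^{-1}\Phi_t\le\varphi_t\le\Phi_t+\sum_{j\ge1}\exp(-2^{j-1})\,\Phi_{2^jt}.
\]
Furthermore $\Phi_{2u}-\Phi_u=S_u^*\Phi_u\le e\,\psi_u$, which gives the Wiener-type bound
\[
\Phi_t\le e\,\varphi_\epsilon+e\sum_{\epsilon\le u<t}\psi_u,\quad t\in\DD,\quad t\ge\epsilon.
\]
The function $x\mapsto x^\theta$ is subadditive, so these inequalities imply
\[
W_\epsilon\lesssim\sum_{t\ge\epsilon}t^{-\alpha}\Phi_t^\theta\lesssim\epsilon^{-\alpha}\varphi_\epsilon^\theta+\sum_{u\ge\epsilon}u^{-\alpha}\psi_u^\theta .
\]

It remains to estimate $\epsilon^{-\alpha}\|\varphi_\epsilon^\theta f\|_p$. We split $f=(f-e^{-\epsilon L}f)+e^{-\epsilon L}f$. By Lemma~\ref{lemma_max},
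\[
\|f-e^{-\epsilon L}f\|_p\le2\|f-P_\epsilon f\|_p+\epsilon\|LP_\epsilon f\|_p=3\|f-P_\epsilon f\|_p\lesssim\epsilon^\alpha\|L^\alpha f\|_p .
\]
For the other piece, apply \eqref{eq_holder} with $q=p$ and then with $q=1/(\theta p)$:
\[
\int\varphi_\epsilon^{\theta p}|e^{-\epsilon L}f|^p\,d\mu\le\int|f|^p\,e^{-\epsilon L^*}(\varphi_\epsilon^{\theta p})\,d\mu\le\int|f|^p\psi_\epsilon^{\theta p}\,d\mu .\qedhere
\]
\end{proof}

\begin{definition}
A family of measurable functions $\omega_t:X\to[0,1]$, $t\in\DD$, is a \emph{gauge} with constant $C_0\ge1$ if for all $t\in\DD$, almost everywhere,
\begin{equation}\label{eq_gauge}
\omega_t\le C_0\varphi_t,\qquad\psi_t^\theta\le C_0\sum_{j\ge0}2^{-j}\omega_{2^jt}^\sigma .
\end{equation}
\end{definition}

\begin{theorem}\label{thm_abstract}
Let $(L,H)$ be a dominated pair, let $(\omega_t)$ be a gauge with constant $C_0$, and define $\tau_\delta$ by \eqref{eq_tau}. There is $\delta_0=\delta_0(\alpha,p,C_0)\in(0,1)$ such that for $0<\delta\le\delta_0$ and $f\in L^p(\Omega)$,
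\[
\|H^\alpha f\|_p\simeq\|L^\alpha f\|_p+\|\tau_\delta^{-\alpha}f\|_p\simeq\|L^\alpha f\|_p+\|Wf\|_p .
\]
The constants depend only on $\alpha,p,C_0$ and $\delta$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm_abstract}]
Suppose first that $f\in\dom_p(H^\alpha)$. By Lemma~\ref{lemma_max}, \eqref{eq_layer1} and \eqref{eq_WN},
\[
\delta^\beta\|\tau_\delta^{-\alpha}f\|_p+\|Wf\|_p\lesssim\|H^\alpha f\|_p .
\]
Lemma~\ref{lemma_bilinear} then shows that $f\in\dom_p(L^\alpha)$ and $\|L^\alpha f\|_p\lesssim\|H^\alpha f\|_p$. So the first quantity in the theorem controls the other two. The same lemma shows that the third controls the first.

It remains to bound the third by the second. Assume that the second is finite. Since $f-R_tf=(f-P_tf)+D_tf$, we have
\[
N_\epsilon f\le\sup_{t\in\DD}t^{-\alpha}|f-P_tf|+\sum_{t\ge\epsilon}t^{-\alpha}D_t|f| .
\]
Also, \eqref{eq_gauge} and $\alpha<1$ give
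\[
\sum_{t\ge\epsilon}t^{-\alpha}\psi_t^\theta\le C_0\sum_{j\ge0}2^{-j(1-\alpha)}\sum_{u\ge\epsilon}u^{-\alpha}\omega_u^\sigma\lesssim\sum_{u\ge\epsilon}u^{-\alpha}\omega_u^\sigma .
\]
Applying in turn Lemma~\ref{lemma_max}, \eqref{eq_bil1}, Lemma~\ref{lemma_average} and \eqref{eq_layer2}, we arrive at
\[
\|N_\epsilon f\|_p\le C\big(\|L^\alpha f\|_p+\|\tau_\delta^{-\alpha}f\|_p+\delta^{\sigma-\beta}\|N_\epsilon f\|_p\big),
\]
where $C=C(\alpha,p,C_0)\ge1$. Choose $\delta_0$ with $C\delta_0^{\sigma-\beta}=1/2$. As $\|N_\epsilon f\|_p$ is finite, the last term can be absorbed. The resulting bound is uniform in $\epsilon$, so \eqref{eq_WN} gives $\|Wf\|_p\lesssim\|L^\alpha f\|_p+\|\tau_\delta^{-\alpha}f\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_general}]
By Lemma~\ref{lemma_average}, the family $\omega_t=\varphi_t$ is a gauge with constant $e$. Take $\delta=\delta_0(\alpha,p,e)$. Since $\varphi_t$ is nondecreasing and at most $1$,
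\[
\delta\,\tau_\delta^{-\alpha}\lesssim\kappa_s\lesssim W .
\]
The result follows from Theorem~\ref{thm_abstract}.
\end{proof}

\begin{remark}
The same proof gives \eqref{eq_main} for every dominated pair, with $L$ in place of $\Delta$ and with $\kappa_s$ built from $\varphi_t=1-R_t^*1$. This includes mixed boundary conditions. For example, let $L$ be a real elliptic operator with Neumann condition on a bounded Lipschitz domain $O$, and let $H$ carry a Dirichlet condition on an arbitrary closed part of $\partial O$. For $1<p<2$ one has $\dom_p(L^{1/2})=W^{1,p}(O)$ by \cite{AT}. Hence $\dom_p(H^{1/2})=\{f\in W^{1,p}(O);\ \kappa_1f\in L^p\}$.
\end{remark}

\section{Estimates for the Geometry}\label{sec5}

We now return to $X=\R^n$, $L=-\operatorname{div}A\nabla$ and $H=L+V$. The aim of this section is the following result.

\begin{proposition}\label{prop_gauge}
The functions $\omega_t(x)=\omega(x,\sqrt t)$ given by \eqref{eq_omega} form a gauge, with a constant depending only on $n,\Lambda,\alpha$ and $p$.
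\end{proposition}

The form domain of $H$ is $\VV=H_0^1(\Omega)\cap L^2(V\,dx)$, and $C_c^\infty(\Omega)$ is dense in it \cite[Theorem~1.8.1]{Da}. So the infimum in \eqref{eq_omega} may be taken over $u\in\VV$, and by truncation we may require $0\le u\le1$. The product of a bounded element of $\VV$ and a bounded element of $H^1(\R^n)$ lies in $\VV$. As an infimum of continuous functions, $\omega$ is measurable. Directly from the definition,
\begin{equation}\label{eq_mono}
\omega(x',r)\le(R/r)^n\,\omega(x,R)\quad\text{if }B(x',r)\subset B(x,R).
\end{equation}

The heat kernel of $L$ has Gaussian upper and lower bounds with constants depending only on $n$ and $\Lambda$, and $e^{-tL}1=e^{-tL^*}1=1$; see \cite{Ar}. Our class of triples $(A,\Omega,V)$ is invariant under translations and dilations. It therefore suffices to verify \eqref{eq_gauge} for $t=1$.

\subsection{The difference of the resolvents}

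Let $g$ be the indicator of a ball of radius $1$, or of a unit cube, with centre $x_0$. Put
\[
G=P_1g,\qquad w=R_1g,\qquad y=G-w,\qquad \mathcal{E}(g)=\|y\|_{H^1}^2+\int Vw^2 .
\]
Then $0\le w\le G\le1$. The Gaussian bounds give $G(x)\lesssim e^{-c|x-x_0|}$, and $G\gtrsim1$ on $B(x_0,2)$. Since $P_1^*1=1$,
\begin{equation}\label{eq_mass}
\int y=\int g\,\varphi_1 .
\end{equation}
Let $\bb(u,v)=\int(uv+A\nabla u\cdot\nabla v)$. Subtracting the equations for $G$ and $w$, we get
\begin{equation}\label{eq_orth}
\bb(y,v)=\int Vwv,\quad\forall v\in\VV .
\end{equation}
When $V=0$, this says that $y$ is $(1+L)$-harmonic in $\Omega$, so that its pairing with any element of $\VV$ vanishes. This resembles harmonic annihilation. Finally, testing the equation for $G$ with $\zeta^2G$ and using $g,G\le1$, we obtain the Caccioppoli inequality
\begin{equation}\label{eq_cacc}
\int\zeta^2|\nabla G|^2\lesssim\int G\,(\zeta^2+|\nabla\zeta|^2),\quad\forall\zeta\in H^1\cap L^\infty(\R^n).
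\end{equation}

\subsection{The lower bound}

\begin{lemma}\label{lemma_lower}
For every $x_0\in\R^n$ one has $\omega(x_0,1)\lesssim\psi_1(x_0)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemma_lower}]
Let $B=B(x_0,1)$ and $g=\chi_B$. We first check that
\begin{equation}\label{eq_super}
\bb(y,v)\ge0\quad\text{for }0\le v\in H^1(\R^n).
\end{equation}
For $0<t<1$, identity \eqref{eq_res} gives
\[
w=R_t\big(tg+(1-t)w\big)\le P_t\big(tg+(1-t)w\big).
\]
Thus $LP_tw=t^{-1}(w-P_tw)\le P_t(g-w)$. Pair this with $v$ and let $t\to0$. Since $P_tw\to w$ in $H^1$, we obtain $\bb(w,v)\le\int gv=\bb(G,v)$, which is \eqref{eq_super}.

Let $h(x)=e^{-c|x-x_0|}$, so that $G\lesssim h$. The Gaussian lower bound gives $h\lesssim P_1^*h$. By \eqref{eq_orth}, \eqref{eq_super} and \eqref{eq_mass},
\[
\mathcal{E}(g)\lesssim\bb(y,y)+\bb(y,w)=\bb(y,G)\lesssim\bb(y,P_1^*h)=\int yh\le\int_B\varphi_1\lesssim\psi_1(x_0).
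\]
The last step uses the Gaussian lower bound again.

Choose $\eta\in C_c^\infty(B(x_0,2))$ with $\eta=1$ on $B$, and set $u=\eta w/G\in\VV$. On $B$ we have $1-u=y/G$. Hence, on $B$,
\[
|1-u|\lesssim y,\qquad|\nabla u|\lesssim|\nabla y|+y|\nabla G|,\qquad Vu^2\lesssim Vw^2 .
\]
By \eqref{eq_cacc} with $\zeta=y$, we conclude that $\omega(x_0,1)\lesssim\mathcal{E}(g)$.
\end{proof}

\subsection{The upper bound}

An energy estimate alone would bound $\psi_1$ in terms of $\omega^{1/2}$, which is not enough for \eqref{eq_gauge}. We use \eqref{eq_orth} twice to almost double the exponent, as in the C\'ea and Aubin--Nitsche lemmas of numerical analysis.

\begin{lemma}\label{lemma_upper}
Let $0<a<1$. There are $C,c>0$, depending only on $n,\Lambda$ and $a$, such that
\[
\psi_1(x)\le C\sum_{j\ge0}\exp(-c2^{j/2})\,\omega(x,2^{j/2})^a,\quad\forall x\in\R^n.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemma_upper}]
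We may assume $x=0$. The constant $c>0$ may decrease from line to line. For $i\in\Z^n$, let $Q_i$ be the unit cube centred at $i$, and put $b_i=\omega(i,\sqrt n)$. Let $G_i,w_i,y_i,\mathcal{E}_i$ correspond to $g=\chi_{Q_i}$. Primes denote the same objects for the transposed matrix. We claim that
\begin{equation}\label{eq_energy}
\mathcal{E}_i+\mathcal{E}_i'\lesssim\sum_{k\in\Z^n}e^{-c|i-k|}b_k .
\end{equation}

For $z\in\VV$, identity \eqref{eq_orth} with $v=z-w_i$ gives
\[
\bb(y_i,y_i)+\int Vw_i^2=\bb(y_i,G_i-z)+\int Vw_iz .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq_cea}
\mathcal{E}_i\lesssim\|G_i-z\|_{H^1}^2+\int Vz^2 .
\end{equation}
Let $\eta_k=\eta(\cdot-k)$ be a smooth partition of unity with $\operatorname{supp}\eta\subset(-1,1)^n$. Given $\nu>0$, choose $u_k\in\VV$ with $0\le u_k\le1$ whose value in \eqref{eq_omega} on $B(k,\sqrt n)$ is at most $b_k+\nu$. Put $\zeta_k=\eta_k(1-u_k)$ and $z=\sum_{|k|\le J}\eta_ku_kG_i\in\VV$. Then
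\[
G_i-z=\sum_{|k|\le J}\zeta_kG_i+\sum_{|k|>J}\eta_kG_i ,
\]
and the second sum tends to $0$ in $H^1$ as $J\to\infty$. By \eqref{eq_cacc} and the decay of $G_i$,
\[
\|\zeta_kG_i\|_{H^1}^2+\int V(\eta_ku_kG_i)^2\lesssim e^{-c|i-k|}(b_k+\nu).
\]
The supports have bounded overlap. Insert these bounds in \eqref{eq_cea}, then let $J\to\infty$ and $\nu\to0$. The same argument applies to $\mathcal{E}_i'$, and \eqref{eq_energy} follows.

We now use \eqref{eq_orth} with $v=w_l'$. For $i,l\in\Z^n$,
\[
\int_{Q_l}y_i=\bb(y_i,G_l')=\bb(y_i,y_l')+\int Vw_iw_l'\lesssim\mathcal{E}_i+\mathcal{E}_l' .
\]
We also have $\int_{Q_l}y_i\le\int_{Q_l}G_i\lesssim e^{-c|i-l|}$. Take the geometric mean of these two bounds, with weights $a$ and $1-a$. By \eqref{eq_mass} and \eqref{eq_energy},
\[
\int_{Q_i}\varphi_1=\sum_l\int_{Q_l}y_i\lesssim\sum_le^{-c|i-l|}(\mathcal{E}_i+\mathcal{E}_l')^a\lesssim\sum_ke^{-c|i-k|}b_k^a .
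\]
The Gaussian upper bound then yields
\[
\psi_1(0)\lesssim\sum_ie^{-c|i|}\int_{Q_i}\varphi_1\lesssim\sum_ke^{-c|k|}b_k^a .
\]
Group the indices $k$ according to the least $j\ge0$ with $2^{j/2}\ge|k|+\sqrt n$. The $j$th group has $O(2^{jn/2})$ elements, and each of them satisfies $b_k\le2^{jn/2}\omega(0,2^{j/2})$ by \eqref{eq_mono}. The exponential absorbs these factors.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_gauge}]
The first inequality in \eqref{eq_gauge} follows from Lemma~\ref{lemma_lower} and $\psi_1\le e\,\varphi_1$. For the second, apply Lemma~\ref{lemma_upper} with $a=\sigma/\theta$, raise it to the power $\theta$, and use subadditivity.
\end{proof}

\section{Application: proofs of Theorems~\ref{thm_domain} and~\ref{thm_equiv}}\label{sec6}

Besides the results above, we need the square root theorem on the whole space. For a real elliptic matrix $A$ and $1<p\le2$,
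\begin{equation}\label{eq_kato}
\dom_p(L^{1/2})=W^{1,p}(\R^n),\qquad\|L^{1/2}f\|_p\simeq\|\nabla f\|_p,
\end{equation}
with constants depending only on $n,\Lambda$ and $p$. See \cite{AHLMT} for $p=2$ and \cite{Au} for $p<2$.

\begin{proof}[Proof of Theorem~\ref{thm_domain}]
Let $\tau_\delta$ be associated with the gauge of Proposition~\ref{prop_gauge}. Clearly $\tau_\delta\ge\rho_\delta^2$. If $\omega(x,r)>\delta$ and $t\in\DD\cap[r^2,2r^2)$, then $\omega_t(x)>2^{-n}\delta$ by \eqref{eq_mono}. Therefore
\[
\tau_\delta^{-\alpha}\le\rho_\delta^{-s}\le2^\alpha\,\tau_{2^{-n}\delta}^{-\alpha}.
\]
Theorem~\ref{thm_abstract}, applied with $\delta$ and with $2^{-n}\delta$, gives \eqref{eq_rho}.

Now let $s=1$ and $1<p<2$. By \eqref{eq_rho} and \eqref{eq_kato}, the space $\dom_p(H^{1/2})$ consists of those $f\in W^{1,p}(\R^n)$ that vanish almost everywhere outside $\Omega$ and satisfy $f/\rho\in L^p$. The norm equivalence in \eqref{eq_root} also follows. It remains to show that $\dom_p(H^{1/2})\subset W_0^{1,p}(\Omega)$.

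The functions $f=R_1g$ with $g\in L^2\cap L^p(\Omega)$ form a core for $H^{1/2}$ in $L^p$, so it suffices to consider them. Such an $f$ lies in $H_0^1(\Omega)\cap W^{1,p}(\R^n)$. Let $\eta\in C_c^\infty(\R^n)$ equal $1$ near the origin. Since $p<2$, the function $\eta(\cdot/R)f$ belongs to $W_0^{1,p}(\Omega)$. It converges to $f$ in $W^{1,p}$ as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_equiv}]
Write $H_A$ to display the matrix. Given $A$, choose $\delta'$ small enough for Theorem~\ref{thm_domain} to apply both to $A$ and to the identity $I$. Then for $f\in W_0^{1,p}(\Omega)$,
\[
\|H_A^{1/2}f\|_p\simeq\|\nabla f\|_p+\|f/\rho_{\delta'}\|_p\simeq\|H_I^{1/2}f\|_p\simeq\|\nabla f\|_p+\|f/\rho_\delta\|_p .
\]
Hence (i), (ii) and (iii) are equivalent. For $V=0$, the equivalence of (iii) and (iv) is Maz'ya's isocapacitary criterion \cite[Section~2.3]{Ma}, applied to the measure $\rho^{-p}dx$.

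Finally, $\dom_p(H_A^{1/2})=W_0^{1,p}(\Omega)$ holds exactly when multiplication by $1/\rho$ maps $W_0^{1,p}(\Omega)$ into $L^p$. By the closed graph theorem and Fatou's lemma, this is the inhomogeneous form of \eqref{Hp}.
\end{proof}

\begin{remark}
Let $V=0$ and $d(x)=\operatorname{dist}(x,\partial\Omega)$. Then $\rho\ge d$ on $\Omega$. So, for $1<p<2$, the classical Hardy inequality $\|f/d\|_p\lesssim\|\nabla f\|_p$ always implies \eqref{RRp}. By \cite{Le}, this applies to every simply connected proper subdomain of the plane.

Suppose next that the complement satisfies the capacity density condition, that is, $\omega(x,r)\ge c_0>0$ for all $x\in\partial\Omega$ and $r>0$. By \eqref{eq_mono}, we have $\rho\le2d$ when $\delta<2^{-n}c_0$. In this case \eqref{RRp} is equivalent to the classical Hardy inequality. For instance, let $\R^n\setminus\Omega$ be an unbounded Ahlfors regular set of dimension $n-q$, where $n\ge2$ and $1<q<2$. Hardy's inequality then holds exactly when $p\ne q$; see \cite{KZ} and \cite[Chapter~10]{KLV}. Thus the set of exponents for which \eqref{RRp} holds need not be an interval.
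\end{remark}

\begin{remark}
Take $p=2$, $A=I$ and $V=0$ in \eqref{eq_rho}. For every open set $\Omega\subset\R^n$, every $0<s<1$ and small $\delta$, we obtain
\[
[L^2(\Omega),H_0^1(\Omega)]_s=\{f\in H^s(\R^n);\ f=0\text{ a.e. outside }\Omega,\ \rho^{-s}f\in L^2\}.
\]
For a smooth domain and $s=1/2$, this is the Lions--Magenes description of $H^{1/2}_{00}(\Omega)$.
\end{remark}

\section{Sharpness: proof of Theorem~\ref{thm_sharp}}\label{sec7}

In this section $V=0$, $A=I$ and $\alpha=s/2\in(0,1)$. For the two examples, fix $\eta\in C_c^\infty(B(0,2))$ with $0\le\eta\le1$ and $\eta=1$ on $B(0,3/2)$.

\begin{proof}[Proof of Theorem~\ref{thm_sharp} (i)]
The hypothesis $sp>2$ means that $1-\alpha<1/p'$. Let $f\in C_c^\infty(\Omega)$ and $u\in\dom_{p'}(H^{1-\alpha})$. Then $Hf=\Delta f$. By Theorem~\ref{thm_general} on $L^{p'}$,
\[
|\langle H^\alpha f,H^{1-\alpha}u\rangle|=|\langle\Delta f,u\rangle|=|\langle\Delta^\alpha f,\Delta^{1-\alpha}u\rangle|\lesssim\|\Delta^\alpha f\|_p\|H^{1-\alpha}u\|_{p'} .
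\]
Given $g\in L^{p'}(\Omega)$, take $u=tH^\alpha R_tg$. Then $H^{1-\alpha}u=g-R_tg$, which has norm at most $2\|g\|_{p'}$. By the moment inequality,
\[
|\langle H^\alpha f,R_tg\rangle|=|\langle f,H^\alpha R_tg\rangle|\lesssim t^{-\alpha}\|f\|_p\|g\|_{p'} .
\]
Letting $t\to\infty$, we get $|\langle H^\alpha f,g\rangle|\lesssim\|\Delta^\alpha f\|_p\|g\|_{p'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sharp} (ii)]
We cut off a harmonic function, as in the counterexamples of \cite{KVZ}. Let $\Omega=\{|x|>1\}\subset\R^2$, and put $f_R(x)=\eta(x/R)\log|x|$ on $\Omega$ for $R\ge2$. Then $f_R\in\dom_p(H)$, with
\[
\|f_R\|_p\lesssim R^{2/p}\log R,\qquad\|Hf_R\|_p\lesssim R^{2/p-2}\log R .
\]
The moment inequality gives $\|H^{s/2}f_R\|_p\lesssim R^{2/p-s}\log R\to0$. On the other hand, $\omega(x,r)>0$ once $B(x,r)$ meets the open unit disc, so $\kappa_s>0$ by Lemmas~\ref{lemma_average} and~\ref{lemma_lower}. Since $f_R=\log|x|$ for $1<|x|<2$, the norms $\|\kappa_sf_R\|_p$ stay away from $0$.
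\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sharp} (iii)]
We use the perforations familiar from homogenization \cite{CM}. For small $\epsilon>0$, put $\ell=\epsilon^{-n}$, and let $\lambda=\epsilon^{n-2}$ if $n\ge3$ and $\lambda=1/\log(1/\epsilon)$ if $n=2$. Let $F_\epsilon$ be the union of the closed balls $\overline B(k,\epsilon)$ with $k\in\Z^n$, $|k|<3\ell$. Consider first any open set $\Omega$ with
\[
\Omega\cap B(0,4\ell)=B(0,4\ell)\setminus F_\epsilon .
\]
If $u$ vanishes on $B(k,\epsilon)$, the capacitary Poincar\'e inequality \cite[Section~14.1]{Ma} gives $\lambda\int_{Q_k}u^2\le C_n\int_{Q_k}|\nabla u|^2$. Put $r=(C_n/\lambda)^{1/2}$, so that $2\sqrt n\le r\le\ell$ for small $\epsilon$. For $x\in B(0,2\ell)$, the cubes $Q_k$ contained in $B(x,r)$ cover $B(x,r/2)$. Since $(1-u)^2+u^2\ge1/2$, it follows that $\omega(x,r)\ge2^{-n-1}$. Hence, for $\delta<2^{-n-1}$,
\begin{equation}\label{eq_rhosmall}
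\rho_\delta\le r\simeq\lambda^{-1/2}\quad\text{on }B(0,2\ell).
\end{equation}

Define
\[
f(x)=\eta(x/\ell)-\eta(x/\ell)\sum_{k\in\Z^n}\eta\big((x-k)/\epsilon\big)\in C_c^\infty(\Omega).
\]
Apply the moment inequality to each of the two terms. Together with \eqref{eq_rhosmall}, this gives
\[
\|\Delta^{s/2}f\|_p^p\lesssim\ell^n\big(\ell^{-sp}+\epsilon^{n-sp}\big),\qquad\|\rho^{-s}f\|_p^p\gtrsim\ell^n\lambda^{sp/2}.
\]
Clearly $\ell^{-sp}\lambda^{-sp/2}\to0$ as $\epsilon\to0$. The quantity $\epsilon^{n-sp}\lambda^{-sp/2}$ equals $\epsilon^{n(1-sp/2)}$, up to a power of $\log(1/\epsilon)$ when $n=2$. So whenever $sp<2$,
\begin{equation}\label{eq_ratio}
\|\Delta^{s/2}f\|_p\big/\|\rho^{-s}f\|_p\to0\quad\text{as }\epsilon\to0 .
\end{equation}
This ratio is unchanged when $\Omega$ and $f$ are translated and dilated together.

Choose $\epsilon_j\to0$ and disjoint closed balls $B_j\subset B(0,1)$ shrinking to a point of the unit sphere. Remove from $B(0,1)$ the image of $F_{\epsilon_j}$ under the translation and dilation that maps $\overline B(0,4\ell_j)$ onto $B_j$, for every $j$. The result is a bounded domain $\Omega$, independent of $s$ and $p$. The corresponding functions $f_j\in C_c^\infty(\Omega)$ satisfy \eqref{eq_ratio}. By \eqref{eq_rhosmall}, $\rho$ is at most the radius of $B_j$ on the support of $f_j$, so also $\|f_j\|_p/\|\rho^{-s}f_j\|_p\to0$.

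For small $\delta$, Theorem~\ref{thm_domain} gives $\|\rho^{-s}f_j\|_p\lesssim\|H^{s/2}f_j\|_p$. Therefore the inequality in (iii) fails. The last assertion follows by taking $s=1$ and using \eqref{eq_kato} and Theorem~\ref{thm_equiv}.
\end{proof}

\end{document}
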